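\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HCd}{{\rm H}_\C^2}
\newcommand{\cH}{\overline{\HCd}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]

\title{Real reflections and commutators in the complex hyperbolic plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paupert and Will characterized, by an eigenvalue of the commutator, the pairs in ${\rm PU}(2,1)$ without common fixed point that factor into real reflections with a shared factor. We give a short proof of their theorem, in which the shared reflection is written down as a permutation of four vectors. It uses only linear algebra and Brouwer's fixed point theorem, and treats interior and boundary points together.
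\end{abstract}

\section{Introduction}

A group generated by two isometries is easier to understand when it has index two in a group generated by three reflections, because one can then reason about three mirrors. In the Poincar\'e disk this happens, for instance, for two translations with ultraparallel axes: the reflection in the common perpendicular is a factor of both. Basmajian and Maskit \cite{BM} have investigated shared factors of this kind in spaces of constant curvature.

In the complex hyperbolic plane $\HCd$, the corresponding role is played by the \emph{real reflections}, the conjugates of the map $(z_1,z_2)\mapsto(\overline{z_1},\overline{z_2})$ of the unit ball. Each element of ${\rm PU}(2,1)$ is a product of two of them, by work of Falbel and Zocca \cite{FZ}. A pair $(A,B)$ is called \emph{$\R$-decomposable} when $A$ and $B$ have such factorizations with a factor in common. Will \cite{W1} studied this property for loxodromic pairs by means of trace coordinates. The general criterion is the main result of Paupert and Will \cite[Theorem 4.1]{PW}; see also the survey \cite[\S 4.4]{W2}.

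\begin{thm*}[Paupert--Will]
Suppose that no point of $\cH$ is fixed by both of $A,B\in{\rm PU}(2,1)$. Then $(A,B)$ is $\R$-decomposable if and only if $[A,B]$ fixes some point of $\cH$ with a positive real eigenvalue.
\end{thm*}

The only proof we know of in the literature is the original one. It attaches a cycle of four points to a fixed point of $[A,B]$, and looks for a real reflection exchanging opposite points of the cycle. To find it, the eigenvalue is compared with a complex cross-ratio, and the configurations with positive or negative cross-ratio are described. The reflection then comes from a theorem of Goldman \cite[Theorem 7.2.1]{G} if the points are on the boundary, and from Brehm's classification of triangles \cite{Br} if they are inside. Cycles with coincident points require a further discussion, which relies on a description of the reflections that decompose an elliptic isometry.

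We keep the cycle, but work with vectors instead of points. The condition on the commutator reads $ABv=r^2BAv$ for a vector $v$ and a real number $r>0$. Once the factor $r$ is distributed correctly, the reflection is simply
\begin{equation}\label{formula}
v\longleftrightarrow r^{-1}ABv,\qquad Av\longleftrightarrow r^{-1}Bv,
\end{equation}
extended antilinearly. It is an isometry because $A$ and $B$ preserve the Hermitian form. No cross-ratio, classification of configurations or classification of isometries is needed. The only coincidences that matter are removed by replacing $B$ with $AB$, or $A$ with $BA$.

Three ideas are taken from \cite[\S 2.5 and \S 4.1]{PW}: the cycle itself, the fact that an antiholomorphic isometry exchanging two points is a real reflection, and the expression of the commutator as the square of an antiholomorphic isometry. We prove what we need of them below. Building an isometry from an equality of Gram matrices, as in Lemma~\ref{quadruple}, is a standard argument going back to Witt; for its use in complex hyperbolic geometry see Cunha--Gusevskii \cite[\S 2.1]{CG} and Anan'in--Grossi \cite[\S 4.8]{AG}. What we add is the normalization \eqref{formula}, which lets this argument replace the cross-ratio analysis, and the change of generators.

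Section 2 fixes notation and contains two elementary lemmas. Section 3 constructs the reflection exchanging two pairs of vectors, and the theorem is proved in Section 4. Section and statement numbers in \cite{PW} are those of the arXiv version of December 2013.

\section{Geometric preliminaries}

\subsection{The complex hyperbolic plane and real reflections}

Let $V=\C^3$, with the Hermitian form $\la X,Y\ra=x_1\overline{y_1}+x_2\overline{y_2}-x_3\overline{y_3}$. The closed ball $\cH\subset\C{\rm P}^2$ consists of the lines spanned by non-zero vectors $X$ with $\la X,X\ra\leqslant 0$. Such an $X$ is a \emph{lift} of the point it spans. We use the same letter for an element of ${\rm PU}(2,1)$ and a chosen lift to ${\rm U}(2,1)$. The matrix $[A,B]=ABA^{-1}B^{-1}$ is unaffected by the choice of lifts, so its eigenvalue at a fixed point is well defined.

A map $\tau:V\to V$ is \emph{antiunitary} if it is antilinear and $\la\tau X,\tau Y\ra=\la Y,X\ra$ for all $X,Y$. It then induces a homeomorphism of $\cH$. The real reflections, that is the ${\rm PU}(2,1)$-conjugates of complex conjugation, are exactly the maps induced by antiunitary involutions. Indeed, let $\sigma$ be such an involution and $E$ its real subspace of fixed vectors. Then $V=E\oplus iE$ and the form is real on $E$, so $\sigma$ is complex conjugation in any orthonormal basis of $E$. The converse is clear.

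\begin{dfn}
A real reflection $\sigma$ \emph{decomposes} $A\in{\rm PU}(2,1)$ if $\sigma A$ is a real reflection, so that $A=\sigma(\sigma A)$ is a product of two of them. A pair $(A,B)$ is \emph{$\R$-decomposable} if one real reflection decomposes both $A$ and $B$.
\end{dfn}

\subsection{Antiunitary maps exchanging two vectors}

\begin{lem}\label{span}
If a subspace $W\subset V$ contains lifts of two distinct points of $\cH$, then $V=W\oplus W^\perp$, and $W^\perp$ is positive definite of dimension at most $1$.
\end{lem}

\begin{proof}
Scale the two lifts to have last coordinate $1$. The ball is strictly convex, so their midpoint $Z\in W$ satisfies $\la Z,Z\ra<0$. Hence $Z^\perp$ is positive definite, and so is its subspace $W^\perp$. In particular $W\cap W^\perp=0$. Finally $\dim W^\perp=3-\dim W\leqslant 1$.
\end{proof}

\begin{lem}\label{swap}
Let $X,Y$ be lifts of two distinct points of $\cH$. An antiunitary map $\tau$ with $\tau X=Y$ and $\tau Y=X$ is an involution.
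\end{lem}

\begin{proof}
The linear map $\tau^2$ is the identity on the plane $W$ spanned by $X$ and $Y$. By Lemma~\ref{span}, $V=W\oplus\C N$ with $N\in W^\perp$ and $\la N,N\ra=1$. As $\tau$ preserves $W^\perp$, we have $\tau N=\mu N$ with $|\mu|=1$. Thus $\tau^2N=\overline\mu\mu N=N$.
\end{proof}

\section{Configurations of four vectors}

Indices are taken modulo $4$. The points in the next lemma may lie inside the ball or on its boundary, and need not be pairwise distinct.

\begin{lem}\label{quadruple}
Let $P_0,P_1,P_2,P_3$ be lifts of points of $\cH$, these points being not all equal. Assume that the four numbers $\la P_i,P_i\ra$ are equal, and that
\begin{equation}\label{sides}
\la P_0,P_1\ra=\la P_3,P_2\ra,\qquad \la P_0,P_3\ra=\la P_1,P_2\ra .
\end{equation}
Then there is an antiunitary involution $\sigma$ of $V$ with $\sigma P_i=P_{i+2}$ for all $i$.
\end{lem}

\begin{proof}
We have $\la P_{i+2},P_{j+2}\ra=\la P_j,P_i\ra$ for all $i,j$. For $j=i$ this is the first assumption, for $j=i\pm1$ it is one of the relations \eqref{sides} or its conjugate, and for $j=i+2$ it is trivial. For $c\in\C^4$ put $X_c=\sum c_iP_i$ and $X'_c=\sum\overline{c_i}P_{i+2}$. Then
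$$\la X'_c,X'_d\ra=\la X_d,X_c\ra\qquad\mbox{for all }c,d\in\C^4 .$$
Let $W$ be the span of the $P_i$. If $X_c=0$, this identity puts $X'_c$ in $W\cap W^\perp$, which is zero by Lemma~\ref{span}. So $X_c\mapsto X'_c$ is a well-defined antiunitary involution of $W$. If $W\neq V$, then $V=W\oplus\C N$ with $N\in W^\perp$ by the same lemma, and we extend by $zN\mapsto\overline zN$.
\end{proof}

\section{Commutators and decomposable pairs}

\subsection{Main result}

We prove the theorem of the introduction in the following form, which shows where the assumption on fixed points is used.

\begin{thm}\label{main}
Let $A,B\in{\rm PU}(2,1)$.
\begin{itemize}
\item[(a)] If $(A,B)$ is $\R$-decomposable, then $[A,B]$ fixes a point of $\cH$ with positive eigenvalue.
\item[(b)] If $[A,B]$ fixes a point $q\in\cH$ with positive eigenvalue, and $q$ is not fixed by both $A$ and $B$, then $(A,B)$ is $\R$-decomposable.
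\end{itemize}
\end{thm}

\begin{proof}[Proof of (a)]
Choose lifts $A=\sigma\tau$ and $B=\sigma\tau'$, where $\sigma,\tau,\tau'$ are antiunitary involutions. Then $\sigma A\sigma=A^{-1}$ and $\sigma B\sigma=B^{-1}$, so the antiunitary map $\phi=AB\sigma$ satisfies $\phi^2=[A,B]$. By Brouwer's theorem (a continuous map from a closed ball to itself has a fixed point), $\phi$ fixes a point of $\cH$. If $U$ lifts this point, then $\phi U=\mu U$ with $\mu\neq0$, and $[A,B]U=\phi(\mu U)=|\mu|^2U$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $v$ be a lift of $p=(BA)^{-1}q$, and write the eigenvalue as $r^2$ with $r>0$. Since $BAv$ lifts $q$, we have
\begin{equation}\label{eigen}
ABv=r^2BAv .
\end{equation}
Moreover $A$ and $B$ do not both fix $p$, as otherwise they would both fix $q=p$. Only these two facts are used from now on.

\medskip\noindent\emph{Step 1: we may assume that $Ap\neq p$ and $Bp\neq p$.}
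Suppose that $Bp=p$. Then $A$ and $AB$ both move $p$, and multiplying \eqref{eigen} by $A$ shows that the pair $(A,AB)$ satisfies \eqref{eigen} too. It is enough to decompose this pair: if $A=\sigma\tau$ and $AB=\sigma\tau'$, then $A=\tau(\tau\sigma\tau)$ and $B=\tau\tau'$. The case $Ap=p$ follows by exchanging $A$ with $B$ and $r$ with $r^{-1}$.

\medskip\noindent\emph{Step 2: the reflection.} Set
$$P_0=v,\qquad P_1=Av,\qquad P_2=r^{-1}ABv=rBAv,\qquad P_3=r^{-1}Bv,$$
so that
\begin{equation}\label{action}
AP_0=P_1,\qquad AP_3=P_2,\qquad BP_0=rP_3,\qquad BP_1=r^{-1}P_2 .
\end{equation}
Applying $B$ to $(P_0,P_1)$ and $A$ to $(P_0,P_3)$ gives the two relations \eqref{sides}. The two expressions for $P_2$ give $r^{-2}\la v,v\ra=r^2\la v,v\ra$. So $r=1$ or $\la v,v\ra=0$, and either way $\la P_i,P_i\ra=\la v,v\ra$ for all $i$. As $Ap\neq p$, Lemma~\ref{quadruple} provides an antiunitary involution $\sigma$ with $P_0\leftrightarrow P_2$ and $P_1\leftrightarrow P_3$.

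\medskip\noindent\emph{Step 3: $\sigma$ decomposes $A$ and $B$.} By \eqref{action}, and because $r$ is real,
$$\sigma A:\ P_0\longleftrightarrow P_3,\qquad\qquad \sigma B:\ P_0\longleftrightarrow rP_1 .$$
The vectors $P_0$, $P_3$, $rP_1$ lift $p$, $Bp$, $Ap$ respectively. By Step 1 and Lemma~\ref{swap}, the antiunitary maps $\sigma A$ and $\sigma B$ are involutions, hence induce real reflections.
\end{proof}

\subsection{Degenerate cycles and common fixed points}

The following two comments are not needed for the proof.

First, Step 1 cannot be omitted. Use coordinates in which the form has the matrix $J$ below, and let
$$
J=\begin{bmatrix}0&0&1\\0&1&0\\1&0&0\end{bmatrix},\quad
T=\begin{bmatrix}1&-1&-1/2\\0&1&1\\0&0&1\end{bmatrix},\quad
A=JT,\quad B={\rm diag}(1,-1,1).
$$
The points of $\cH$ fixed by $B$ are those with $z_2=0$, and $A$ fixes none of them. Relation \eqref{eigen} holds with $v=e_1$ and $r=1$, and the cycle is $P_0=P_3=e_1$, $P_1=P_2=e_3$. The involution $\sigma(Z)=J\overline Z$ exchanges opposite vectors of the cycle. However $(\sigma A)^2=T^2$ is not scalar, so $\sigma$ does not decompose $A$. (The reflection $Z\mapsto JB\overline Z$ decomposes both $A$ and $B$.) The discussion of coincident points in the 2013 version of \cite{PW} appears to overlook cycles of this type.

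Second, the condition on $q$ in Theorem~\ref{main}(b) cannot be dropped. Two non-commuting Heisenberg translations have a unipotent commutator, yet they do not form an $\R$-decomposable pair. For this example, and for pairs with a common fixed point in general, see \cite[\S 4.2]{PW}.

\end{document}
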